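\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\title{Quartic and octic characters in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
\newcommand{\gR}{\mathfrak R}
\newcommand{\gq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\rm N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ab}{^{\rm ab}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{para}[lemma]{}

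\begin{document}
\maketitle

\begin{quote}
{\bf\footnotesize We give a closed formula for $\eps^{\frac{p-1}4}\bmod p$, in
terms of representations of $p$ by binary quadratic forms, for every $\eps\neq0$
in every real quadratic field $\QQ(\sqrt d)$, where $\leg dp=\leg{-1}p=1$. Four
conjectures of Z.-H. Sun, proved by Beli, are special cases. For all units of
norm $-1$ we also determine $\eps^{\frac{p-1}8}\bmod p$, and we show that no such
law exists for $\eps^{\frac{p-1}{16}}$. More precisely, for every fundamental unit
we find all $m$ such that its $m$th power character is governed by binary
quadratic forms.}
\end{quote}

\section{Introduction}

Let $d>1$ be a nonsquare integer, let $F=\QQ(\sqrt d)$ and let $p\equiv1\pmod4$
be a prime with $\leg dp=1$. Criteria for a unit $\eps$ of $F$ to be a fourth
power modulo $p$ were found, for various classes of fields, by Lehmer [L],
Leonard and Williams [LW], Halter-Koch and Ishii [HI] and others. In [S1] Sun
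made four conjectures on the exact value of $\eps^{(p-1)/4}\bmod p$ when
$\eps=\frac{b+\sqrt{b^2+4}}2$, $d=b^2+4$ or $b^2/4+1$, and
$p=x^2+dy^2=u^2+v^2$. In [S2]--[S4] he proved formulas of this kind for several
families of $\eps$, assuming that $(u,x+v)=1$ or that $(v,x+u)$ is a power of $2$.
Beli [B] proved the four conjectures by reducing them to $49$ numerical cases. In
[B, \S3] he also considered arbitrary $d$, $\eps$ and quadratic forms. He reduced
this general problem to certain local Artin symbols, which he left uncomputed.

We solve the general problem, pass from fourth to eighth powers for the units of
norm $-1$, and determine where such laws end.

Throughout, $\zeta=e^{\pi i/4}$, $\sqrt{-k}=i\sqrt k$, and a bar denotes complex
conjugation. We write $\leg\eps\gA_m$ for the power residue symbol, so
$\leg\eps\gP_m\equiv\eps^{(p-1)/m}\pmod\gP$ if $\gP$ is a prime of norm $p$.
Exponents of $i$ and $\zeta$ may be $2$-adic integers. For $r\in\QQ_2^\times$ we
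write $r=(-1)^j2^kr_0$ with $r_0\equiv1\pmod4$, and we define two homomorphisms
to $\ZZ/4\ZZ$ by
$$\kappa(r)=2j-k,\qquad \nu(r)=(r_0-1)/4.$$
The group $F^\times$ is generated by $\QQ^\times$ and the numbers $a+\sqrt d$
with $a\in\QQ\cap\ZZ_2$. (If $a$ is odd and $b$ is even, multiply $a+b\sqrt d$ by
$\sqrt d$.) There is no loss in assuming $4\nmid d$.

\begin{theorem}
Let $4\nmid d$ and $E=F(i)$. Let $\gA$ be an integral ideal of $E$ of odd norm
$n$, whose norms to $\QQ(i)$ and $\QQ(\sqrt{-d})$ are generated by $\pi=u+vi$ and
$\alpha=x+y\sqrt{-d}$, where $u,v,x,y\in\ZZ$ and $u$ is odd. Put $A=\alpha\pi/n$
and $Q=uv/2$.

If $y$ is even, choose the sign of $\alpha$ so that $x\equiv u\pmod4$, and put
$P=xy/2$. If $y$ is odd, then $d=4c+1$ with $c\in\ZZ$; choose the sign so that
$y\equiv(2c+1)u\pmod4$, and put $P=-d(xy/2+c)$.

Then for every $\eps\in F^\times$ prime to $\gA$ we have
$$\leg\eps\gA_4=i^{-e(\eps)-e^*(\eps)}\prod_{\gq}\chi_\gq^{\ord_\gq\eps}.$$
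Here $\gq$ runs over the odd primes of $F$ occurring in $\eps$, and $\chi_\gq$ is
the power of $i$ congruent to $A^{(q^*-1)/4}$ modulo $\gq$, where
$q^*=\pm\N\gq\equiv1\pmod4$. The homomorphisms $e,e^*:F^\times\to\ZZ/4\ZZ$ are
given as follows. For $r\in\QQ^\times$, $a\in\QQ\cap\ZZ_2$ and $N=a^2-d$, we have
$e(r)=\kappa(r)Q$ and
$$e(a+\sqrt d)=\begin{cases}
\kappa(N)\frac{Q-aP}2+\left(\frac{N(N-2)}4-a^2\right)P&\text{if $N$ is even},\\
-P&\text{if }N\equiv1\pmod4,\\
Q+(d-a+2)P&\text{if }N\equiv3\pmod4.\end{cases}$$
If $y$ is even, then $e^*=0$. If $y$ is odd, then $e^*(r)=0$ and, with
$N'=-N/(d+1)$,
$$e^*(a+\sqrt d)=c(c+1)-\begin{cases}\frac a2\kappa(N')&\text{if $a$ is even},\\
a\left(\nu(N')+\frac{a^2-1}8\kappa(N')\right)&\text{if $a$ is odd}.\end{cases}$$
\end{theorem}

If $p=x^2+dy^2=u^2+v^2$ and $p\nmid 2d$, we may take for $\gA$ the prime
$(\alpha,\pi)$. Applied to $\eps$ and to its conjugate, the theorem gives
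$\eps^{(p-1)/4}\bmod p$. So it gives the terms $U_{(p-1)/4}$ and $V_{(p-1)/4}$
modulo $p$ of all Lucas sequences with positive nonsquare discriminant.

\begin{para}\label{units}\rm
Let $\eps=a+b\sqrt d$ have norm $-1$, with $a,b\in\ZZ$ and $b>0$. Since
$b^2\mid a^2+1$, we have $b\equiv1\pmod4$. Either $d\equiv2\pmod8$ and $a$ is odd,
or $d=4c+1$ and $a\equiv2c\pmod4$. Theorem 1 becomes $\leg\eps\gA_4=i^{-k}$, where
$$k=\begin{cases}\frac12(uv-axy)&\text{if $d$ is even},\\
\frac12(uv-(a+1)xy)&\text{if $d$ is odd and $y$ is even},\\
\frac12(uv+(a+1)xy)+\frac14a(a+2)&\text{if $y$ is odd}.\end{cases}$$
A unit with half-integral coordinates is treated through its cube, here and in
Theorem 2. For Sun's units, with $y,v$ replaced by $-y,-v$ to match the prime
chosen in [B], these are the values in [B, Corollary 2.5]. So the four
conjectures follow, with no numerical verification.
\end{para}

For eighth powers we use four quadratic forms. Octic criteria are known for
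rational numbers (see [BEW]) and for certain totally positive units [I]. We know
of no earlier general result for units of norm $-1$.

\begin{theorem}
Let $d$ be square-free with odd part $D$, and let $\eps=a+b\sqrt d$ have norm
$-1$, with $a,b\in\ZZ$ and $b>0$. Let $\gA$ be an integral ideal of
$M=\QQ(\zeta,\sqrt D)$ of norm $n$ prime to $2D$. Suppose that its norms to
$\QQ(i)$, $\QQ(\sqrt{-D})$, $\QQ(\sqrt{-2})$, $\QQ(\sqrt{-2D})$ are generated by
$$\pi=u+vi,\quad\alpha=x+y\sqrt{-D},\quad\lambda=s+t\sqrt{-2},\quad
\beta=z+w\sqrt{-2D},$$
with coordinates in $\ZZ$ and $u\equiv x\equiv s\equiv z\equiv1\pmod4$. Let
$\delta=\gcd(x+z,D)$, and let $\rho=\rho_1+\rho_2i$, with $\rho_1$ odd, be a
greatest common divisor of $\delta$ and $a-i$ in $\ZZ[i]$. Put
$$P=xy/2,\quad Q=uv/2+\rho_1\rho_2,\quad R=zw/2,\quad S=st/2.$$
Then $\leg\eps\gA_8=\zeta^k\,i^{(1-\delta^2)/8}$, where
\begin{equation}\label{k}
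k=\begin{cases}Q-(a+1)P+2(R-S)&\text{if }d=D,\\
aQ+5abDR+2(R-S)&\text{if }d=2D.\end{cases}
\end{equation}
\end{theorem}

For instance, $(1+\sqrt2)^{(p-1)/8}\equiv\zeta^{(uv+5st)/2}\pmod\gP$. The golden
ratio is treated in Corollary \ref{fib}. For a numerical example take $d=65$,
$\eps=8+\sqrt{65}$, $n=1049$ and
$(u,v,x,y,s,t,z,w)=(5,32,-3,4,9,22,-23,2)$. Then $\delta=13$, $\rho=3-2i$, and the
formula gives $i$. Indeed $i\equiv426$, $\eps\equiv213$, and
$213^{131}\equiv426\pmod{1049}$.

\begin{para}\rm
Neither theorem is restricted to primes represented by principal forms. Fix
integral ideals $\gM$, prime to $2d$ and to $\eps$, which represent the ray classes
modulo $8d$ of $E$, respectively $M$. Let $\gP$ be any prime of norm $p$ which is
prime to $2d$ and to $\eps$. For one of the $\gM$, the ideal $\gA=\gP\gM$ has a
generator $\equiv1\pmod{8d}$, so it satisfies the hypotheses. Then
$$\eps^{(p-1)/m}\equiv\leg\eps\gA_m\leg\eps\gM_m^{-1}\pmod\gP\qquad(m=4,8),$$
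and the last factor is a constant. The coordinates $u,v,x,y,\dots$ are fixed
linear forms in the variables of the representations of $p$ by the quadratic
forms attached to the norms of $\gM$.
\end{para}

Let $\Omega$ be the compositum of the maximal abelian extensions $k\ab$ of all
quadratic fields $k$. By class field theory, $\sqrt[m]\eps\in\Omega$ means that
the $m$th power character of $\eps$ at $\gP$ depends only on ray classes of the
norms of $\gP$ to finitely many quadratic fields. In other words, it is governed
by congruence conditions on representations of $p$ by binary quadratic forms.

\begin{theorem}
Let $d>1$ be square-free.

(i) If $\eps\in F^\times$, then $\sqrt[8]\eps\in\Omega$ if and only if $\N\eps$
is a norm from $\QQ(\sqrt2)$.

(ii) If $\eps=a+b\sqrt d>1$ is the fundamental unit, then $\sqrt[m]\eps\in\Omega$
if and only if $m\mid m_0$, where
$$m_0=\begin{cases}24&\text{if }\N\eps=-1,\\
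24&\text{if }\N\eps=1,\ d\equiv1\pmod8\text{ and }b\equiv4\pmod8,\\
48&\text{otherwise}.\end{cases}$$
\end{theorem}

Thus $4$ is the largest power of $2$ for which a law exists for all $\eps$, and
$8$ is the largest one for each fundamental unit of norm $-1$. In this sense the
exponents in Theorems 1 and 2 are best possible. The other laws whose existence
follows from Theorem 3 are not made explicit here.

The idea of applying the product formula to $A$ is taken from [B, \S2], and the
use of an auxiliary multiplier from [B, \S3]. The use of both $u^2+v^2$ and
$s^2+2t^2$ for eighth powers goes back to Western's octic law (see [BEW]). We
compute the dyadic symbols from the relation $(X,1-X)=1$, in the manner of
Bass and Tate's computation of the transfer in $K_2$.

\section{Proof of the formulas}

We use the standard properties of the Hilbert symbol [N, V.3 and VI.8]. Let $L$
be a number field containing the $m$th roots of unity, $m\in\{2,4,8\}$. For a prime
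$\gQ$ of $L$, let $(X,Y)_\gQ$ be the factor by which the local Artin symbol of $X$
multiplies $\sqrt[m]Y$. This symbol is bimultiplicative, skew-symmetric,
continuous and Galois equivariant. It satisfies $(X,1-X)_\gQ=(X,-X)_\gQ=1$ and
the product formula, and its square is the symbol of order $m/2$. If $\gQ$ is odd
and $Y$ is a unit, then $(X,Y)_\gQ=\leg Y\gQ_m^{\ord_\gQ X}$.

We put $L_2=L\otimes\QQ_2$ and $(X,Y)_{L,m}=\prod_{\gQ\mid2}(X,Y)_\gQ$ for
$X,Y\in L_2^\times$. If one argument comes from a subfield containing the $m$th
roots of unity, the symbol may be computed in that subfield after taking the norm
of the other argument. In particular, if $\xi^m=1$ and $N_0$ is the odd part of
$\N_{L/\QQ}X$, the reciprocity law for cyclotomic extensions of $\QQ_2$ gives
\begin{equation}\label{root}
(X,\xi)_{L,m}=\xi^{(1-N_0)/m}.
\end{equation}

In the next two lemmas $m=4$ or $8$, and $L=L^+(i)$ with $L^+$ totally real. For a
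finite prime $\gq$ of $L^+$ we put $(X,Y)_\gq=\prod_{\gQ\mid\gq}(X,Y)_\gQ$.

\begin{lemma}\label{real}
If $X,Y\in(L^+_\gq)^\times$, then $(X,Y)_\gq=1$.
\end{lemma}
\pf Equivariance gives $(\bar Z,Y)_\gq=(Z,Y)_\gq^{-1}$, so the claim holds if $X$
or $Y$ is a norm $Z\bar Z$. The norms have index at most $2$. If neither $X$ nor
$Y$ is a norm, then $XY$ is one, and $(X,Y)_\gq=(X,-XY)_\gq=(X,-1)_\gq$. This is
$1$ if $-1$ is a norm. Otherwise $-X$ is a norm, and it equals
$(-1,-1)_\gq=(i,-1)_\gq^2=1$. \qed

If $C\bar C=1$, then $C=Z/\bar Z$ by Hilbert's Theorem 90. By the lemma,
$\la C,\eps\ra_\gq:=(Z,\eps)_\gq$ is well defined for $\eps\in L^{+\times}$. It is
multiplicative in $C$, and it is $1$ for $C$ near $1$ (take $Z=(1+C)/2$). We put
$\la C,\eps\ra=\prod_{\gq\mid2}\la C,\eps\ra_\gq$.

\begin{lemma}\label{rec}
Let $\eps\in L^{+\times}$, and let $\Sigma$ be a finite set of primes of $L^+$
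containing those which divide $2$ or occur in $\eps$. Let $\gA$ be an ideal of $L$
prime to $\Sigma$. If $C\in L$, $C\bar C=1$ and $(C)=\gA/\bar\gA$, then
$$\leg\eps\gA_m=\prod_{\gq\in\Sigma}\la C,\eps\ra_\gq^{-1}.$$
\end{lemma}
\pf Write $C=Z/\bar Z$. The ideal $(Z)\gA^{-1}$ is fixed by conjugation. An odd
prime $\gq$ is unramified in $L$, so a multiple of $Z$ by an element of $L^+_\gq$
generates $\gA$ at $\gq$. Hence
$\prod_{\gq\notin\Sigma}\la C,\eps\ra_\gq=\leg\eps\gA_m$. Now apply the product
formula, noting that $L$ has no real places. \qed

\begin{para}\label{coord}\rm
Fix an integer $k>0$. For $\xi=X+Y\sqrt{-k}$ with $X,Y\in\ZZ_2$, $X$ odd and $Y$
even, put $[\xi]=Y/(2X)$. Then $[\xi]\equiv XY/2\pmod8$ and
$$[\xi\xi']=\frac{[\xi]+[\xi']}{1-4k[\xi][\xi']}\equiv[\xi]+[\xi']\pmod8.$$
Squaring raises $\ord_2[\xi]$ by exactly one. So, modulo $\ZZ_2^\times$, the $\xi$
with $2^j\mid[\xi]$ form a group which is topologically generated by any element
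with $2^j\,\|\,[\xi]$.
\end{para}

\begin{lemma}\label{gauss}
Write $(\ ,\ )_0=(\ ,\ )_{\QQ(i),4}$. Let $r\in\QQ_2^\times$ and let
$\pi\in\ZZ_2[i]$ be as in \ref{coord}. Then $(\pi,r)_0=i^{[\pi]\kappa(r)}$. If
$a\in\ZZ_2$ is odd, then
$$(1-ai,r)_0=i^{-a\left(\nu(r)+\frac{a^2-1}8\kappa(r)\right)}.$$
\end{lemma}
\pf The numbers $-1,2,-3$ generate $\QQ_2^\times$ topologically. Modulo $1+2i$ we
have $2\equiv-3\equiv i$. Modulo $3$ we have $(1+2i)^2\equiv i$ and
$(1+i)^2\equiv-i$. For $r=-1,2,-3$ the product formula thus gives
$(1+2i,r)_0=-1,-i,1$ and $(1+i,r)_0=1,1,-i$. Hence $(1+2i,r)_0=i^{\kappa(r)}$ and
$(1+i,r)_0=i^{\nu(r)}$ for all $r$. The first claim follows from Lemma \ref{real}
and \ref{coord}. If $a\equiv3\pmod4$, then $1-ai=(1+i)\pi$ with
$\pi=\frac{1-a}2-\frac{1+a}2i$, and $[\pi]\equiv\frac{a^2-1}8\pmod8$. This gives
the second claim for such $a$, and conjugation gives it for $a\equiv1\pmod4$. \qed

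Let $\tau$ be the automorphism of $E$ which fixes $i$ and negates $\sqrt d$. Let
$\mathcal S$ be the group of pairs $(\alpha,\pi)=(x+y\sqrt{-d},u+vi)$ as in
\ref{coord}, with the same norm $n$ and with $x\equiv u\pmod4$, taken modulo
$\ZZ_2^\times$. For such a pair put $P=[\alpha]$, $Q=[\pi]$ and $A=\alpha\pi/n$.
Comparing norms modulo $8$, we get $Q\equiv dP\pmod2$. We also have
\begin{equation}\label{sum}
A=\frac{\alpha+\pi}{\bar\alpha+\bar\pi},\qquad(\alpha+\pi)^{1+\tau}=2(x+u)\pi.
\end{equation}
Conversely, for $Z\in E_2^\times$ the pair $(Z\cdot\tau\bar Z,\,Z\cdot\tau Z)$ has
$A=Z/\bar Z$.

\begin{lemma}\label{dy4}
For $(\alpha,\pi)\in\mathcal S$ and $\eps\in F^\times$ we have
$\la A,\eps\ra=i^{e(\eps)}$, where the homomorphism $e$ takes the values listed
in Theorem 1.
\end{lemma}
\pf Define $e$ by this equation and write $(\ ,\ )=(\ ,\ )_{E,4}$. For
$r\in\QQ^\times$, (\ref{sum}) and Lemmas \ref{real} and \ref{gauss} give
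$\la A,r\ra=(\pi,r)_0=i^{\kappa(r)Q}$. Now let $\eps=a+\sqrt d$.

a. $N$ is even. Both $e(\eps)$ and the proposed value are continuous homomorphisms
$\mathcal S\to\ZZ/4\ZZ$. By \ref{coord}, it is enough to compare them at one pair
with $P=0$ and $2\,\|\,Q$, and at one pair with $P$ odd.

For $Z=1+2i$ we get the pair $(5,-3+4i)$, with $P=0$ and $Q\equiv2\pmod8$. Here
$(Z,\eps)=(1+2i,N)_0=i^{\kappa(N)}$, as required.

For $Z=1+i\eps$ we get the pair $(1+N+2\sqrt{-d},\,1-N+2ai)$, with $P\equiv1+N$
and $Q\equiv a(1-N)\pmod8$. Put $J=N(N-2)/4$, which is even. Since
$(Z,-i\eps)=1$, formula (\ref{root}) gives
$$(Z,\eps)=(Z,i)=i^{(1-(1-N)^2-4a^2)/4}=i^{J-a^2}.$$
The proposed exponent is $-aN\kappa(N)+(J-a^2)(1+N)$. It is
$\equiv J-a^2\pmod4$, because $N\kappa(N)\equiv N\pmod4$.

b. $N$ is odd. Put $H=a+(N+1)/2$. Then
$$\eps=-\frac{a+N+\sqrt d}{-a-1+\sqrt d},$$
and the numerator and denominator have the even norms $2NH$ and $2H$. Modulo $4$
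we have $\kappa(N)\equiv N-1$ and $H\kappa(2H)\equiv-H^2$. So case a gives
$$e(\eps)=2Q+\tfrac{N-1}2\,(Q-(a+N)P)+H(H+N-1)P,$$
where $Q-(a+N)P$ is even. If $N\equiv1\pmod4$, then $a$ is even and $d,H$ are odd,
so $e(\eps)=-P$. If $N\equiv3\pmod4$, then $H\equiv a\pmod2$. For $a$ even we have
$d\equiv1\pmod4$ and $e(\eps)=Q-(a+1)P$. For $a$ odd we have $d\equiv2\pmod4$ and
$e(\eps)=Q-aP$. These are the listed values. \qed

\noindent{\bf Proof of Theorem 1.} We have $(A)=\gA/\bar\gA$, so Lemma \ref{rec}
applies. Let $\gq$ be an odd prime occurring in $\eps$, let $q=\N\gq$, and write
$A=Z/\bar Z$ with $Z$ a unit at $\gq$. Then
$\la A,\eps\ra_\gq=\chi^{-\ord_\gq\eps}$, where
$\chi=\prod_{\gQ\mid\gq}\leg Z\gQ_4$. If $q\equiv1\pmod4$, then $\gq$ splits in
$E$ and $\chi=\leg{Z/\bar Z}\gQ_4\equiv A^{(q-1)/4}$ modulo each $\gQ\mid\gq$. If
$q\equiv3\pmod4$, then $\gq$ is inert, $Z^q\equiv\bar Z$ and
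$\chi\equiv Z^{(q^2-1)/4}\equiv A^{-(q+1)/4}$. Thus $\chi=\chi_\gq$.

It remains to show that $\la A,\eps\ra=i^{e(\eps)+e^*(\eps)}$. For $y$ even this
is Lemma \ref{dy4}. Let $y$ be odd. Since $n\equiv1\pmod4$ and $4\nmid d$, we
indeed have $d=4c+1$, and $x$ is even. The element $Z=1+i\sqrt d$ gives, after
division by $2$, the pair $(-2c+\sqrt{-d},\,2c+1)$. So $A\bar Z/Z$ comes from the
pair
$$\left(dy-2cx-(x+2cy)\sqrt{-d},\ (2c+1)\pi\right).$$
This pair lies in $\mathcal S$, and its coordinates are congruent modulo $8$ to the
$P,Q$ of the theorem. Hence $\la A,\eps\ra=i^{e(\eps)}(Z,\eps)_{E,4}$.

For rational $r$ we have $(Z,r)_{E,4}=(d+1,r)_0=1$. For $\eps=a+\sqrt d$ put
$\Delta=1-ai=Z-i\eps$. Then $(Z/\Delta,-i\eps/\Delta)_{E,4}=1$. Taking norms to
$\QQ_2(i)$, we get
$$(Z,\eps)_{E,4}=(\Delta,N)_0\,((d+1)\Delta^{-2},i\Delta)_0
=(\Delta,N')_0\,(d+1,i)_0.$$
By Lemma \ref{gauss} and (\ref{root}), this is $i^{e^*(\eps)}$. \qed

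We turn to Theorem 2. From now on $\tau$ is the automorphism of $M$ which fixes
$\zeta$ and negates $\sqrt D$. The role of $A$ is taken by a square root, which
the next lemma provides. This lemma does not involve $\eps$.

\begin{lemma}\label{sq}
Let $D>1$ be odd and square-free, and let $\gA,\pi,\alpha,\lambda,\beta,\delta$ be
as in Theorem 2. Put
$$\Theta=(\alpha+\pi)(\beta+\lambda),\quad g=\Theta\bar\Theta,\quad
h=4n(x+u)(z+s),\quad T=g+\tau g+2h.$$
Then $T=\delta T_0^2$ with $T_0\in\QQ^\times$. The number $C_0=\Theta/(g+h)$
satisfies
$$TC_0\bar C_0=1,\quad TC_0^{1+\tau}=\frac{\pi\lambda}n,\quad
C_0^{1-\tau}=\frac{\alpha\beta}n,\quad(TC_0^2)=(\gA/\bar\gA)^2.$$
\end{lemma}
\pf Since $\zeta\in M$, we have $n\equiv1\pmod8$. So $4$ divides $v$ and $y$, and
$t,w$ are even. We have $g=4(n+xu+yv\sqrt D)(n+zs+2wt\sqrt D)$, whence
$$T/8=(n+xu)(n+zs)+2Dyvwt+n(x+u)(z+s).$$
Here $n+xu\equiv x+u$ and $n+zs\equiv z+s\pmod8$, and these numbers are
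$\equiv2\pmod4$. So $T/8\equiv8\pmod{16}$, that is, $\ord_2T=6$.

By (\ref{sum}) and its analogue for $\beta,\lambda$, we have
$\Theta/\bar\Theta=\pi\alpha\lambda\beta/n^2$ and
$\Theta^{1+\tau}=h\pi\lambda/n$. Hence $g^{1+\tau}=h^2$, $(g+h)^2=gT\neq0$ and
$(g+h)^{1+\tau}=hT$. This gives $TC_0^2=\pi\alpha\lambda\beta/n^2$ and the first
three identities. In particular $T>0$. Every element of $\Gal(M/\QQ)$ other than
$1$ and complex conjugation fixes exactly two of the four imaginary quadratic
subfields. This gives the fourth identity.

An odd prime $\ell\nmid D$ is unramified in $M$, so $\ord_\ell T$ is even by the
fourth identity. Let $\ell\mid D$ and $\gQ\mid\ell$. Then
$\ord_\gQ C_0=-\ord_\ell T$, and $\tau$ generates the inertia group of $\gQ$.
Therefore
$$(-1)^{\ord_\ell T}\equiv C_0^{1-\tau}=\alpha\beta/n\equiv z/x\pmod\gQ.$$
So $\ord_\ell T$ is odd exactly when $\ell\mid\delta$. \qed

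In the next lemma $D$ and $\eps$ are as in Theorem 2, so $D=4c+1$ and
$b\equiv1\pmod4$. If $D=1$, we read $M$ as the algebra
$\QQ(\zeta)\times\QQ(\zeta)$ with $\sqrt D=(1,-1)$, and likewise for its subfields.

\begin{lemma}\label{dy8}
Let $\pi,\alpha,\lambda,\beta$ be elements of $\ZZ_2[\sqrt{-k}]$, for
$k=1,D,2,2D$ respectively, with norm $1$ and real part $\equiv1\pmod4$. Put
$P=[\alpha]$, $Q=[\pi]$, $R=[\beta]$, $S=[\lambda]$. Suppose that $C\in M_2$
satisfies
$$C\bar C=1,\qquad C^{1+\tau}=\pi\lambda,\qquad C^{1-\tau}=\alpha\beta.$$
Then the symbol of order $8$ is $\la C,\eps\ra=\zeta^{-k}$, with $k$ given by
(\ref{k}).
\end{lemma}
\pf Let $K=\QQ(\sqrt D)$, let $W$ be the ring of integers of $K_2$, and let
$\sigma_j$ be the automorphism of $M/K$ with $\zeta\mapsto\zeta^j$. We write
$(\ ,\ )=(\ ,\ )_{M,8}$. Three facts will be used repeatedly.
\begin{itemize}
\item The three equations determine $C$ up to sign, since $\tau$ has the fixed
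field $\QQ_2(\zeta)$ in $M_2$.
\item Lemma \ref{rec} with $\gA=(1)$ gives $\la\zeta,\eps\ra=1$. In particular the
sign of $C$ does not matter.
\item If $X\in1+4W$ and $Y\in W^\times$, then $(X,Y)_{K,2}=1$, because $\sqrt X$
generates an unramified extension.
\end{itemize}

{\it Step 1: splitting $C$.} The numbers $P,Q$ are even. Put $\pi_1=(1+\pi)/2$, so
that $\pi=\pi_1/\bar\pi_1$, and define $\alpha_1,\lambda_1,\beta_1$ in the same way.
Modulo $8$ the norms of these four elements are $1+Q^2$, $1+P^2$, $1+2S^2$,
$1+2R^2$. Let $\Pi=\pi_1\alpha_1\lambda_1\beta_1$. Then $\Pi/C$ is fixed by $\tau$
and by conjugation, so it lies in $\QQ_2(\sqrt2)$. Its square is
$\Pi\bar\Pi\in\ZZ_2^\times$, which must therefore be $\equiv1\pmod8$. Hence
$$P\equiv Q\pmod4,\qquad R\equiv S\pmod2.$$
We can thus multiply $\alpha_1$ and $\beta_1$ by elements of $1+4\ZZ_2$ so that
$\N\alpha_1=\N\pi_1$ and $\N\beta_1=\N\lambda_1$. Put $A=\alpha_1\pi_1/\N\pi_1$ and
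$B=\beta_1\lambda_1/\N\lambda_1$. Then
$$A^{1+\tau}=\pi,\quad A^{1-\tau}=\alpha,\quad B^{1+\tau}=\lambda,\quad
B^{1-\tau}=\beta,$$
so $C=\pm AB$. The coordinates $P_1=[\alpha_1]$ and $Q_1=[\pi_1]$ satisfy
$2P_1\equiv P$ and $2Q_1\equiv Q\pmod8$.

{\it Step 2: lowering the order when $d=D$.} Here $\eps\in K$. For $K'=K(i)$ or
$K(\sqrt{-2})$ we have $M=K'(\sqrt2)$ and $(2,\eps)_{K',2}=(2,\eps^2)_{K,2}=1$.
So $\eps=\gamma\cdot\sigma_j\gamma$ with $\gamma\in M_2$, where $j=5$ or $3$
respectively. For $Z\in K_2'^\times$, equivariance gives
$(Z,\eps)=(Z,\gamma)^{1+j}$. Taking norms, we obtain
\begin{equation}\label{res}
(Z,\eps)=\begin{cases}(Z,\eps)_{K(i),4}^{-1}&\text{if }K'=K(i),\\
(Z\bar Z,\eps)_{K,2}&\text{if }K'=K(\sqrt{-2}).\end{cases}
\end{equation}

{\it Step 3: the factor $A$.} We have $A=Z/\bar Z$ with
$Z=(\alpha_1+\pi_1)/2\in K(i)_2$. The real parts of $\alpha_1$ and $\pi_1$ are
$\equiv1\pmod4$. If $d=D$, then (\ref{res}) and Lemma \ref{dy4} give
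$$\la A,\eps\ra=i^{-Q_1+(a+1)P_1}=\zeta^{-Q+(a+1)P}.$$

Let $d=2D$. Write $\eps=\pm(1+\sqrt2)\eps_1$, where $\pm1\equiv a\pmod4$. Then
$\eps_1\cdot\sigma_5\eps_1=1$, so $\eps_1=\gamma/\sigma_5\gamma$ with
$\gamma=1+\eps_1$. Moreover
$$\gamma\cdot\sigma_5\gamma=2(1\mp a)\pm4b\sqrt D\in4W^\times.$$
Since $P_1\equiv Q_1\pmod2$, we have $Z\in\ZZ_2^\times+2iW$, so
$Z\bar Z\in1+4W$. Therefore
$$(Z,\eps_1)=(Z,\gamma)^{-4}=(Z\bar Z,\gamma\cdot\sigma_5\gamma)_{K,2}=1.$$
By (\ref{sum}), Lemma \ref{real} and \ref{coord}, it follows that
$(Z,\eps)=(1+2i,\pm(1+\sqrt2))_{\QQ(\zeta),8}^{Q_1}$. The prime $(1+2i)$ of
$\QQ(\zeta)$ has norm $25$, and modulo this prime
$(1+\sqrt2)^3\equiv2\equiv i$. By the product formula,
$$\la A,\eps\ra=(\pm i)^{-Q_1}=\zeta^{-aQ}.$$

{\it Step 4: the factor $B$.} We must show that
\begin{equation}\label{B}
\la B,\eps\ra=\begin{cases}\zeta^{2(S-R)}&\text{if }d=D,\\
\zeta^{2(S-R)-5abDR}&\text{if }d=2D.\end{cases}
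\end{equation}
Both sides are continuous characters on the group of pairs $(\lambda,\beta)$ with
$R\equiv S\pmod2$. By \ref{coord}, it is enough to check one pair with $R=0$ and
$2\,\|\,S$, and one pair with $R$ odd.

Take first $B=(1+\sqrt{-2})/(1-\sqrt{-2})$. Then $\beta=1$ and
$\lambda=-(7+4\sqrt{-2})/9$, so $S\equiv2\pmod4$. By (\ref{root}),
$\la B,\eps\ra=(1+\sqrt{-2},-1)_{\QQ(\zeta),8}=-1$, in agreement with (\ref{B}).

If $d=D$, take next $B=Z/\bar Z$ with $Z=1+\frac{1+\sqrt D}2\sqrt{-2}$. Then
$$\lambda=\frac{1+2c+\sqrt{-2}}{1+2c-\sqrt{-2}},\qquad
\beta=\frac{1-2c+\sqrt{-2D}}{1-2c-\sqrt{-2D}}.$$
Their real parts are $\equiv1\pmod4$, and $R\equiv S\equiv2c-1\pmod4$. Since
$a\equiv2c\pmod4$, we have $Z\bar Z=2+2c+\sqrt D\equiv-\eps\pmod{4W}$. By
(\ref{res}), $\la B,\eps\ra=(-\eps,\eps)_{K,2}=1$, in agreement with (\ref{B}).

If $d=2D$, take instead $B=\zeta Z/\bar Z$ with $Z=1+\zeta\eps$. We have
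$Z^{1+\tau}=\zeta(2a-\sqrt{-2})$ and $Z\cdot\tau\bar Z=\sqrt2\,(a+b\sqrt{-2D})$.
Hence
$$\lambda=\frac{1+a\sqrt{-2}}{1-a\sqrt{-2}},\qquad
\beta=\frac{a+b\sqrt{-2D}}{a-b\sqrt{-2D}}.$$
Again the real parts are $\equiv1\pmod4$. Now $S\equiv-a\pmod8$ and $R=-ab$, so
the right side of (\ref{B}) is $\zeta^{5D}$. The odd part of $\N Z$ is
$N_0=(2a^2+1)^2$, and $(N_0-1)/8=a^2b^2D\equiv D\pmod8$. Since
$(Z,-\zeta\eps)=1$, formula (\ref{root}) gives
$$\la B,\eps\ra=(Z,-\zeta)^{-1}=(-\zeta)^D=\zeta^{5D}.$$
This proves (\ref{B}). Together with Step 3 it proves the lemma. \qed

\noindent{\bf Proof of Theorem 2.} Suppose first that $D>1$. Since
$\delta\mid a^2+1$, we have $\rho\bar\rho=\delta$. In $M$ we have $(\rho)=\gR^2$,
where $\gR$ divides $\sqrt D$ and has norm $\delta^2$. By Lemma \ref{sq}, the number
$C=T_0\rho C_0$ satisfies
$$C\bar C=1,\quad C^{1+\tau}=\frac\rho{\bar\rho}\cdot\frac{\pi\lambda}n,\quad
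C^{1-\tau}=\frac{\alpha\beta}n,\quad(C)=\gA\gR/\overline{\gA\gR}.$$
Divide $\pi\rho/\bar\rho$, $\alpha$, $\lambda$, $\beta$ by the square root of $n$
in $1+4\ZZ_2$. The quotients satisfy the hypotheses of Lemma \ref{dy8}. By
\ref{coord}, their coordinates are congruent modulo $8$ to the $Q,P,S,R$ of the
theorem. So Lemmas \ref{rec} and \ref{dy8} give $\leg\eps{\gA\gR}_8=\zeta^k$.
Finally $\eps\equiv a\equiv i\pmod\gR$, so $\leg\eps\gR_8=i^{(\delta^2-1)/8}$.

If $D=1$, then $\alpha=\pi$, $\beta=\lambda$, $\delta=1$ and
$(\pi\lambda/n)=\gA/\bar\gA$. We apply Lemma \ref{rec} to $\pi\lambda/n$, and
Lemma \ref{dy8} to $C=(\pi\lambda/n,1)\in\QQ(\zeta)\times\QQ(\zeta)$. \qed

\section{Related results}

We give two applications and then prove Theorem 3. The first application contains
Conjectures 2.1, 2.2 and 2.7--2.9 of [S5]. Sun [S2] proved them under the
coprimality hypothesis mentioned in \S1.

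\begin{corollary}
Let $p\equiv1$ and $q\equiv3\pmod4$ be primes with $p=x^2+qy^2=u^2+v^2$. Suppose
that $u$, $x$ and the odd part of $y$ are $\equiv1\pmod4$. Define $j$ by
$\left(\frac{u-vi}x\right)^{(q+1)/4}\equiv i^j\pmod q$. Then
$$q^{\lfloor p/8\rfloor}\equiv\begin{cases}(-1)^{y/4}(v/u)^j\pmod p&\text{if }
p\equiv1\pmod8,\\ (y/x)(v/u)^j\pmod p&\text{if }p\equiv5\pmod8.\end{cases}$$
\end{corollary}
\pf Apply Theorem 1 to $\eps=\sqrt q$ and $\gP=(\alpha,\pi)$. We have
$e(\eps)=-y/2$ and $A^{-1}\equiv(u-vi)/x\pmod{\sqrt q}$. Hence
$\sqrt q^{\,(p-1)/4}\equiv i^{j+y/2}\pmod\gP$. Now use $i\equiv v/u$ and
$i/\sqrt q\equiv y/x\pmod\gP$. Note that $4\mid y$ in the first case and
$y\equiv2\pmod8$ in the second. \qed

\begin{corollary}\label{fib}
Let $\phi=\frac{1+\sqrt5}2$, let $p\equiv1,9\pmod{40}$ be a prime and let
$\gP\mid p$ in $\QQ(\zeta,\sqrt5)$. Write
$$p=u^2+v^2=x^2+5y^2=s^2+2t^2=z^2+10w^2,$$
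where $\pi,\alpha,\lambda,\beta\in\gP$ and $u,s,z$ and the odd part of $x$ are
$\equiv1\pmod4$. Then
$$\phi^{(p-1)/8}\equiv\pm\,\zeta^{\,st-zw-(uv+xy)/2}\pmod\gP,$$
with the sign given by $x\equiv\pm z\pmod5$. If $p\equiv1\pmod{16}$, then $p$
divides the Fibonacci number of index $\frac{p-1}{16}$ if and only if this root of
unity is $(-1)^{(p-1)/16}$.
\end{corollary}
\pf Let $x$ be odd, and apply Theorem 2 to $\phi^3=2+\sqrt5$. If $\delta=5$, then
$\rho=1+2i$, and $\rho$ and $\delta$ together contribute $\zeta^2i^{-3}=-1$.
Cubing the resulting formula proves the congruence.

Let $x$ be even, so $x\equiv2\pmod8$, and put $P=xy/2$. The prime
$\gM=(1+\zeta\phi)$ has norm $9$, and $\leg\phi\gM_8=\zeta^3$. Its four relative
norms are generated by $3$, $2-\sqrt{-5}$, $1+2\sqrt{-2}$ and $3$. The computation
just made applies to $\gP\gM$. Passing from $\gP$ to $\gP\gM$ replaces $P$ by
$5-5P$ and $st$ by $st+2$ modulo $8$, and multiplies the sign by $(-1)^{(y-1)/2}$.
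So $\leg\phi\gP_8$ is the stated value times $(-1)^{(y-1)/2}\zeta^{6(P-1)}$. This
factor is $1$, because $P\equiv y\pmod4$.

Finally, $p$ divides the $j$th Fibonacci number if and only if
$\phi^{2j}\equiv(-1)^j\pmod\gP$. \qed

For the rest of the paper $d$ is square-free. Since $\QQ\ab\subset\Omega$, the
choice of $\sqrt[m]\eps$ is immaterial.

\medskip
\noindent{\bf Proof of Theorem 3(i).} A nonzero rational number is a norm from
$\QQ(\sqrt2)$ if and only if every prime $\ell\equiv\pm3\pmod8$ occurs in it to an
even power.

Suppose that such an $\ell$ occurs in $\N\eps$ to an odd power. Let $\iota$ be a
topological generator of a Sylow $2$-subgroup of an inertia group at $\ell$ in
$\Gal(\overline\QQ/\QQ)$. It fixes $\zeta$ and multiplies $\sqrt[8]{\N\eps}$ by a
primitive eighth root of unity.

Let $k$ be a quadratic field. In $\Gal(k\ab/k)$, the $2$-part of the inertia group
of a prime over $\ell$ is a quotient of the multiplicative group of the residue
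field. So it is cyclic, of order dividing $8$ if $\ell$ is inert and dividing $4$
otherwise. For a suitable prime it contains $\iota$, or $\iota^2$ if $\ell$
ramifies. Thus $\iota^8=1$ on $k\ab$, and $\iota^4=1$ if $\ell$ splits. If $\ell$
does not split, this cyclic group is normal in $\Gal(k\ab/\QQ)$, so its element
$\iota^4$ of order at most $2$ is central. Hence $\iota^4$ is central in
$\Gal(\Omega/\QQ)$ and has order at most $2$ there.

If $\sqrt[8]\eps\in\Omega$, then $\iota^4$ multiplies $\sqrt[8]\eps$ and all its
conjugates by the same sign. So it fixes $\sqrt[8]{\N\eps}$, a contradiction.

Conversely, suppose that $\N\eps$ is a norm from $\QQ(\sqrt2)$. Let $f$ be a high
power of the product of the rational primes which divide $2d$ or lie below a prime
occurring in $\eps$. Let $p$ split completely in the ray class fields modulo $f$ of
the imaginary quadratic subfields of $M$, and let $\gP\mid p$ in $M$. By
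Chebotarev's theorem it is enough to show that $\leg\eps\gP_8=1$.

The norms of $\gP$ have generators $\pi,\alpha,\lambda,\beta\equiv1\pmod f$. If
$D=1$, we apply Lemma \ref{rec} to $C=\pi\lambda/p$, which is close to $1$ at all
$\ell\mid f$. If $D>1$, then $\delta=1$ in Lemma \ref{sq}, and we apply Lemma
\ref{rec} to $C=T_0C_0$. At each $\ell\mid f$ the numbers $\Theta,g,h,T$ are close to
$4,16,16,64$. So $T_0$ is close to $\pm8$, and $C$ is close to $1$ or to
$-1=i/\bar i$ in $M\otimes\QQ_\ell$. It is therefore enough to show that
$\prod_{\gQ\mid\ell}(i,\eps)_\gQ=1$ for every $\ell$. For odd $\ell$, taking the norm
to $\QQ(\zeta)$ shows that this product is $i^{-j(\ell^4-1)/8}$, where
$j=\ord_\ell\N\eps$. This is $1$ by hypothesis. The case $\ell=2$ then follows from
the product formula. \qed

\begin{lemma}\label{upper}
Let $\eps>1$ be the fundamental unit of $F$. If $\sqrt[m]\eps\in\Omega$, then
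$m\mid48$. If also $\N\eps=-1$, then $m\mid24$.
\end{lemma}
\pf Let $\theta=\sqrt[m]\eps>0$. Take $\sigma\in\Gal(\Omega/\QQ\ab)$ and
$\psi\in\Gal(\Omega/\QQ)$. Both $\sigma$ and $\psi^2$ fix every quadratic field, so
they commute, and each multiplies $\theta$ by a root of unity. It follows that
$\psi^2$ fixes $\sigma\theta/\theta$. As $\psi$ is arbitrary,
$(\sigma\theta/\theta)^{24}=1$. So $\theta^{24}$ is a real element of $\QQ\ab$, and
hence it is totally real. Its conjugates over $F$ are then among $\pm\theta^{24}$.
Thus $\eps^{48/m}=\theta^{48}$ is a totally positive unit of $F$, and both claims
follow. \qed

For a number field $L$ let $\mathcal D_L$ be the connected component of the idele
class group. We need the following facts from [AT, Chapters IX and X]. The group
$\mathcal D_L$ is the kernel of the Artin map onto $\Gal(L\ab/L)$. It is divisible,
and it is torsion-free if $L$ is totally real. If $i\in L$, an element of $L$ which
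is everywhere locally an $h$th power is an $h$th power.

\begin{lemma}\label{sixteen}
Let $\eps=a+b\sqrt d>1$ be a unit of norm $1$. Then $\sqrt[16]\eps\notin\Omega$ if
and only if $d\equiv1$ and $b\equiv4\pmod8$.
\end{lemma}
\pf Put $\eta=\sqrt\eps=(1+\eps)/\sqrt{2a+2}$. Let $L$ be any finite compositum of
quadratic fields which contains $\eta,\zeta,\sqrt5,\sqrt7$. Let $\Omega_L$ be the
compositum of the $k\ab$ for the quadratic fields $k\subset L$. Then
$L\subset\Omega_L\subset L\ab$, and $\Omega$ is the union of the $\Omega_L$.

For $\gQ\mid2$ we have $L_\gQ=\QQ_2(\zeta,\sqrt5)$, of degree $8$, and $\eta$ lies
in a subfield of degree $4$. Let $N_\gQ$ be the norm of $\eta$ from $L_\gQ$ to
$\QQ_2$. As in (\ref{root}), the symbol of order $8$ is
$(\zeta,\eta)_\gQ=\zeta^{(N_\gQ-1)/8}$. If $d\not\equiv1\pmod8$, then $N_\gQ=1$. If
$d\equiv1\pmod8$, then $4\mid b$, $a\equiv\pm1\pmod8$, and $N_\gQ=\eps_\gQ^4$. Here
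$\eps_\gQ\in\ZZ_2^\times$ is the image of $\eps$. It is $\equiv a+b\pmod8$, and it is
independent of $\gQ$ up to inversion. So there are two cases.

a. $d\equiv1$ and $b\equiv4\pmod8$. Then $(i,\eta)_\gQ=-1$. Consider the idele with
component $i$ at one $\gQ\mid2$ and $1$ elsewhere. Its norm to every quadratic
subfield is $1$. So its Artin symbol fixes $\Omega_L$ and moves $\sqrt[8]\eta$.
As $L$ is arbitrary, $\sqrt[8]\eta\notin\Omega$.

b. In all other cases $(\zeta,\eta)_\gQ=\pm1$, with the same sign for all
$\gQ\mid2$. Let $\xi$ be an idele of $L$ whose Artin symbol fixes $\Omega_L$. We show
that it fixes $\sqrt[8]\eta$. The class of $\N_{L/k}\xi$ lies in $\mathcal D_k$ for
every quadratic $k\subset L$. With $h=[L:\QQ]/2$ we have
$$\prod_k\N_{L/k}\xi=\xi^h\,(\N_{L/\QQ}\xi)^{h-1},$$
so the class of $\xi^h$ lies in $\mathcal D_L$. By divisibility we may change $\xi$,
keeping its Artin symbol, so that $\xi^h\in L^\times$. Then $\xi^h$ is an $h$th
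power in $L$, so we may assume that $\xi^h=1$. We may also assume that the infinite
components of $\xi$ are $1$. For $\gQ\mid2$ we now have $\xi_\gQ=\zeta^{j_\gQ}$ with
$j_\gQ\in\ZZ$.

Take $k=\QQ(\sqrt7)$. Since $\mathcal D_k$ is torsion-free, $\N_{L/k}\xi$ is
principal. It is $1$ at infinity, so it is $1$. The dyadic completion of $k$ is
$\QQ_2(i)$, and the norm of $\zeta$ from $L_\gQ$ to $\QQ_2(i)$ is $-1$. Hence
$\sum_{\gQ\mid2}j_\gQ$ is even. At the odd primes both $\xi$ and $\eta$ are units.
So the Artin symbol of $\xi$ multiplies $\sqrt[8]\eta$ by
$\prod_{\gQ\mid2}(\zeta,\eta)_\gQ^{j_\gQ}=1$. \qed

\noindent{\bf Proof of Theorem 3(ii).} The field $F(\sqrt{-3},\sqrt[3]\eps)$ is
abelian over $\QQ(\sqrt{-3d})$, so $\sqrt[3]\eps\in\Omega$. By (i) we have
$\sqrt[8]\eps\in\Omega$, since $\pm1$ are norms from $\QQ(\sqrt2)$. Hence
$\sqrt[24]\eps\in\Omega$, and $\sqrt[48]\eps\in\Omega$ if and only if
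$\sqrt[16]\eps\in\Omega$. Lemmas \ref{upper} and \ref{sixteen} complete the
proof. \qed

\section*{References}

\noindent[AT] E. Artin and J. Tate, {\it Class Field Theory}, Benjamin, New York,
1968.

\noindent[B] C.N. Beli, {\it Four conjectures by Zhi-Hong Sun}, arXiv:2008.10718.

\noindent[BEW] B.C. Berndt, R.J. Evans and K.S. Williams, {\it Gauss and Jacobi
Sums}, Wiley, New York, 1998.

\noindent[HI] F. Halter-Koch and N. Ishii, {\it Ring class fields modulo $8$ of
$\QQ(\sqrt{-m})$ and the quartic character of units of $\QQ(\sqrt m)$ for
$m\equiv1\bmod8$}, Osaka J. Math. 26 (1989), 625--646.

\noindent[I] N. Ishii, {\it On the eighth power residue of totally positive
quadratic units}, in: Investigations in Number Theory, Adv. Stud. Pure Math. 13,
1988.

\noindent[L] E. Lehmer, {\it On the quartic character of quadratic units}, J. Reine
Angew. Math. 268/269 (1974), 294--301.

\noindent[LW] P.A. Leonard and K.S. Williams, {\it The quadratic and quartic
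character of certain quadratic units I}, Pacific J. Math. 71 (1977), 101--106.

\noindent[N] J. Neukirch, {\it Algebraic Number Theory}, Springer, Berlin, 1999.

\noindent[S1] Z.H. Sun, {\it Quartic, octic residues and Lucas sequences}, J. Number
Theory 129 (2009), 499--550.

\noindent[S2] Z.H. Sun, {\it Congruences for $q^{[p/8]}\pmod p$}, Acta Arith. 159
(2013); see also arXiv:1108.3027.

\noindent[S3] Z.H. Sun, {\it On the quartic character of quadratic units}, Acta
Arith. 159 (2013), 89--100.

\noindent[S4] Z.H. Sun, {\it Congruences for $q^{[p/8]}\pmod p$ II},
arXiv:1401.0493.

\noindent[S5] Z.H. Sun, {\it Some conjectures on congruences}, arXiv:1103.5384.

\end{document}
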